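# A Near-Optimal Bound on the Weisfeiler-Leman Dimension of Minor-Free Graphs with Small Colour Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grohe proved that the graphs excluding a fixed minor have bounded Weisfeiler-Leman (WL) dimension, but his proof gives no useful bound. We determine this dimension, up to a polylogarithmic factor, for graphs with colour classes of bounded size.

If a graph excludes a minor with $m$ vertices and edges, and colour refinement partitions it into classes of size at most $p$, then its WL dimension is at most $m(p\log m)^{O(1)}$. For every fixed $p\ge4$ and every minor-closed class, this is optimal up to the logarithmic factors. In particular, the answer for $K_h$-minor-free graphs with bounded colour classes is $h^2$, up to a polylogarithmic factor. The proof uses neither embeddings nor the graph minor structure theorem.

## 1 Introduction

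The $k$-dimensional Weisfeiler-Leman algorithm ($k$-WL) tests isomorphism by repeatedly refining a colouring of the $k$-tuples of vertices. The case $k=1$ is colour refinement. The *WL dimension* of a graph $G$ is the least $k$ for which $k$-WL distinguishes $G$ from all graphs not isomorphic to it. Equivalently, $k+1$ variables are needed to describe $G$ in first-order logic with counting [1].

Cai, Fürer and Immerman [1] constructed graphs with $O(k)$ vertices and edges whose WL dimension exceeds $k$. These graphs can be taken to have colour classes of size at most $4$. On the other hand, the dimension is bounded on every class with an excluded minor [8]. Good bounds are known only for special classes. Planar graphs have dimension at most $3$ [16], recently improved to $2$ [7]. The dimension is at most linear in the tree width [10] and, by a theorem of Grohe and Kiefer [9], in the Euler genus. Grohe and Kiefer asked for the dimension of the $K_h$-minor-free graphs, and noted that not even an exponential bound was available.

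We answer this question almost exactly when the colour classes are small. The *size* of a graph is its number of vertices plus its number of edges. The *multiplicity* of a possibly coloured graph is the largest size of a class of the partition computed by colour refinement. It is at most the largest size of a class of the input colouring.

**Theorem 1.1.** *There is a constant $c$ such that the following holds for all $m,p\ge2$. If a graph of multiplicity at most $p$ excludes some graph of size $m$ as a minor, then its WL dimension is at most $m(p\log m)^c$.*

Thus, for bounded multiplicity, a graph of WL dimension $k$ contains *every* graph of size $k/(\log k)^{O(1)}$ as a minor. Among these minors are Cai-Fürer-Immerman graphs of almost the same dimension.

**Corollary 1.2.** *Let $\mathcal C$ be a minor-closed class, let $m\ge2$ be the least size of a graph not in $\mathcal C$, and let $p\ge4$. The maximum WL dimension of a coloured graph in $\mathcal C$ of multiplicity at most $p$ lies between $\Omega(m)$ and $m(p\log m)^c$. For fixed $p$, it is $h^2$ for the $K_h$-minor-free graphs and $st$ for the $K_{s,t}$-minor-free graphs, up to polylogarithmic factors.*

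The restriction on the multiplicity is a real limitation. We expect the bound $m(\log m)^{O(1)}$ to hold for all graphs, but we do not prove this.

The proof shows that, after individualising few vertices, the definable vertices form a balanced separator. If they do not, we find a large vertex set that is well linked in three otherwise disjoint subgraphs. Two of these come from symmetries that the logic cannot break. The third comes from deforming a subgraph, one vertex at a time, into the undefinable part of the graph. Three such subgraphs force a large expander minor.

Grohe, Neuen and Wiebking [11] and Neuen [17] also construct minors from disjoint trees in the part of a graph that refinement does not split. Their closure operators split small colour classes for free, which leads to group-theoretic algorithms. Small classes are precisely what we have to handle. Our graph-theoretic arguments borrow from work on the excluded grid theorem: merging and splitting clusters and arranging them in a subcubic tree [2], deleting vertices behind a small cut [4], and building expander minors with the cut-matching game [6, 12].

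### Outline of the Paper

Section 2 collects the notation and the results we cite. Section 3 reduces the problem to finding definable separators. Section 4 is purely graph-theoretic, and Section 5 proves Theorem 1.1.

## 2 Preliminaries

Logarithms are binary. We write $\Omega(x)$ for a quantity that is at least $\lfloor\varepsilon x\rfloor$ for an absolute constant $\varepsilon>0$. In statements of this form we may therefore assume that $x$ is large, and we omit harmless roundings.

### 2.1 Graphs

Graphs are finite and simple. The graph $G$ to be identified may carry vertex and arc colours, which are ignored when we take minors. A *separation* of a graph $\Gamma$ is a pair $(A,B)$ with $A\cup B=V(\Gamma)$ and no edge between $A\setminus B$ and $B\setminus A$. Its *separator* is $A\cap B$, and its *order* is $|A\cap B|$. A *linkage* between two sets of size $t$ is a family of $t$ disjoint paths joining them.

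A set $Y$ is *linked* in $\Gamma$ if every separation $(A,B)$ has order at least $\min\{|Y\cap A|,|Y\cap B|\}$. By Menger's theorem, this means that any two subsets of $Y$ of equal size are joined by a linkage.

**Lemma 2.1.** *Let $Y$ be linked in $\Gamma$.*

1. *Every $Y'\subseteq Y$ is linked in $\Gamma-(Y\setminus Y')$. In particular, linkages between subsets of $Y$ can be chosen to avoid the rest of $Y$.*
2. *Attach disjoint paths, possibly trivial and otherwise outside $\Gamma$, to the vertices of $Y$. Then their other ends are linked in the resulting graph.*
3. *If $|Z|<|Y|/4$, some component of $\Gamma-Z$ contains more than $3|Y|/4$ vertices of $Y$.*

*Proof.* For (1), add $Y\setminus Y'$ to both sides of a separation. Item (2) follows from (1) by extending linkages.

For (3), let $z=|Z|$. Suppose $|Y\cap(C\cup Z)|\le z$ for every component $C$. Adding components to $Z$ one at a time gives a side containing more than $z$ and at most $2z$ vertices of $Y$, which is impossible. Hence $|Y\cap(C\cup Z)|>z$ for some $C$, and then $|Y\setminus C|\le z$. ∎

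We use three standard facts about a graph $\Gamma$ of tree width $\tau=\operatorname{tw}(\Gamma)$.

- It has a linked set of size $\tau+1$, namely a minimum hitting set of a bramble of maximum order [19].
- For every $Y$, we can delete at most $\tau+1$ vertices so that no component contains more than half of $Y$.
- For an edge set $F$, let $\partial F$ be the set of vertices incident with edges both in and outside $F$. Then $E(\Gamma)$ can be recursively split in two, down to single edges, so that every set $F$ that occurs has $|\partial F|\le\tau+1$ [18].

### 2.2 Tangles

Let $\mu$ be a non-negative vertex weighting of $\Gamma$ of total weight at most $1$. We call $\mu$ *$\theta$-stable* if, for every $Z$ with $|Z|<\theta$, some component of $\Gamma-Z$ has weight more than $3/4$. In that case, a separation $(A,B)$ is *small* if its order is less than $\theta$ and $\mu(B\setminus A)>3/4$. We then call $A$ a *small side*.

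Every separation of order less than $\theta$ is small in exactly one orientation, and no three small sides cover $V(\Gamma)$. So the small separations form a tangle. The *rank* $r(X)$ is the least order of a small separation $(A,B)$ with $X\subseteq A$, or $\theta$ if there is none.

**Fact 2.2** ([18, Section 12]). *The function $r$ is the rank function of a matroid on $V(\Gamma)$.*

The independent sets of this matroid are called *free*. A small separation with a free separator is *tight*.

**Lemma 2.3.**

1. *Sets of weight at least $1/4$ have rank $\theta$. Any two free sets of equal size are joined by a linkage. In particular, free sets are linked.*
2. *If $r(X)<\theta$, there is a tight separation $(A,B)$ of order $r(X)$ with $X\subseteq A$.*
3. *Let $(A,B)$ be tight with separator $S$, and let $I\supseteq S$ be free with $|I|<\theta$. Then $I\cap A=S$, and $I$ is linked in $\Gamma[B]$.*

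*Proof.* (1) Small sides have weight less than $1/4$. A separation of order less than $t$ between two free $t$-sets would have one of them on its small side.

(2) Choose a small $(A,B)$ of minimum order with $X\subseteq A$. If $A\cap B\subseteq A'$ for a small $(A',B')$, then $(A\cup A',B\cap B')$ is small and its separator lies in $A'\cap B'$. Hence $|A'\cap B'|\ge|A\cap B|$.

(3) We have $I\cap A=S$ because $r(A)\le|S|$. Replacing $A$ by $A\cup I$, we may assume $I=S$. Suppose $(C,D)$ is a separation of $\Gamma[B]$ of order less than both $|S\cap C|$ and $|S\cap D|$. Then $(A\cup C,D)$ has order $|C\cap D|+|S\setminus C|<|S|$. As $S$ is free, its small side is $D$. Likewise, $C$ is a small side. But $A$, $C$ and $D$ cover $V(\Gamma)$. ∎

If $W$ is a linked set of size $k$, the uniform distribution on $W$ is $\lceil k/4\rceil$-stable by Lemma 2.1(3). We call the resulting tangle the *tangle of $W$*. Here, a small side of order $j$ contains at most $j$ vertices of $W$. So all subsets of $W$ of size at most $k/4$ are free.

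**Lemma 2.4.** *Let $Y$ be linked in $\Gamma$ with $|Y|=t$, and let $|Z|\le t/8$. Let $Y^a,Y^b\subseteq Y$ be disjoint sets of size at least $t/4$. Then $\Gamma-Z$ has a linked set consisting of $\Omega(t)$ vertices of $Y^a$ and equally many of $Y^b$.*

*Proof.* The uniform distribution on $Y$, restricted to $\Gamma-Z$, is $\theta$-stable for $\theta=\lfloor t/8\rfloor$. Suppose $Y^a\setminus Z$ lies in a small side. Adding $Z$ to both sides gives a separation of $\Gamma$ of order less than $t/4$ with at least $t/4$ vertices of $Y$ on each side, which is impossible. So $Y^a\setminus Z$ has rank $\theta$, as does $Y^b\setminus Z$. Take a free set with $\lfloor\theta/2\rfloor$ vertices from each. ∎

### 2.3 Expanders and Connectivity

A multigraph is an *$\alpha$-expander* if every set $A$ containing at most half of the vertices is left by at least $\alpha|A|$ edges.

**Fact 2.5** (Cut-matching game [15]; see [6, Theorem 3.4]). *Let $n$ be even. In each round, we choose a bisection of an $n$-set, and an adversary returns a perfect matching between its halves. We can ensure that after $O(\log n)$ rounds the union of the matchings is a $\frac12$-expander.*

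**Fact 2.6** ([5]). *There is a constant $c_0$ such that, for $0<\alpha<1$, every $n$-vertex $\alpha$-expander of maximum degree at most $d$ contains every graph of size at most $\frac{n}{c_0\log n}(\alpha/d)^{c_0}$ as a minor.*

A set of terminals is *$z$-element-connected* if any two terminals are joined by $z$ paths that share no edge and no non-terminal.

**Fact 2.7** ([14, 3]). *If the terminals are $z$-element-connected, then every edge between two non-terminals can be deleted or can be contracted so that they remain so.*

**Fact 2.8** ([20]). *Let $Q$ be a connected graph such that $Q-S$ has at most $|S|+2$ components for every $S$. Then $Q$ has a spanning tree of maximum degree at most $3$.*

## 3 The WL Dimension

Let $\mathsf C^\ell$ be first-order logic with counting quantifiers and $\ell$ variables. For $\ell\ge2$, a graph has WL dimension less than $\ell$ if and only if a $\mathsf C^\ell$-sentence identifies it [1]. Equivalence in $\mathsf C^\ell$ is characterised by the bijective $\ell$-pebble game [13].

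We write $(G,\bar x)\equiv(G',\bar x')$ if the two tuples satisfy the same $\mathsf C^\ell$-formulae. This relation passes to subtuples. If $|\bar x|<\ell$, there is then a bijection $g$ with $(G,\bar xu)\equiv(G',\bar x'g(u))$ for all $u$.

**Fact 3.1** ([10]). *Every coloured graph of tree width at most $t$ is identified by $\mathsf C^{t+3}$. Consequently, two of its vertices that satisfy the same $\mathsf C^{t+4}$-formulae lie in the same orbit.*

Fix $K\ge3$. For $X\subseteq V(G)$, let $G_X$ be $G$ with the vertices of $X$ individualised. Two vertices are in the same *$X$-class* if they satisfy the same $\mathsf C^K$-formulae in $G_X$. The *closure* $\operatorname{cl}(X)$ is the set of vertices that form a class on their own. It contains $X$ and is monotone in $X$.

Every union of $X$-classes is $\mathsf C^K$-definable in $G_X$. So is reachability within such a union, by a formula that is correct in all graphs of order $|G|$.

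**Lemma 3.2.** *Let $Q$ be a component of $G-\operatorname{cl}(X)$, let $v\in Q$, and let $W\subseteq V(G)$. Then*
$$\operatorname{cl}(W\cup X\cup\{v\})\cap Q\subseteq\operatorname{cl}\big((W\cap Q)\cup X\cup\{v\}\big).$$

*Proof.* Let $Y=(W\cap Q)\cup X\cup\{v\}$. The set $Q$ is a union of $Y$-classes. It suffices to show that any $u,u'\in Q$ in the same $Y$-class are in the same $(W\cup Y)$-class.

Duplicator plays the $K$-pebble game on two copies of $G_{W\cup Y}$, starting from $(u,u')$. She ensures that the pairs in $Q$ form a winning position on $G_Y$ and that all other pairs have the form $(b,b)$. To do so, she plays a winning bijection for $G_Y$ on $Q$ and the identity elsewhere. This is possible because winning bijections preserve $Y$-classes.

It remains to compare a pair $(a,a')$ in $Q$ with a pair $(b,b)$ outside $Q$. If $b\notin\operatorname{cl}(X)$, then $b$ has no neighbour in $Q$. Otherwise $b$ is definable in $G_Y$, so $a$ and $a'$ have the same adjacency and arc colours to $b$. Thus Duplicator never loses. ∎

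The next lemma adapts the usual construction of a tree decomposition from balanced separators.

**Lemma 3.3.** *Let $w\ge20$. Suppose that for every $W\subseteq V(G)$ with $|W|\le w$ there is a set $X$ with $|X|\le w/5$ such that every component of $G-\operatorname{cl}(X)$ contains at most $3|W|/4$ vertices of $W$. Then $\mathsf C^{K+2w}$ identifies $G$.*

*Proof.* Let $\ell=K+2w$, and let $G'$ be $\mathsf C^\ell$-equivalent to $G$. Suppose $(G,\bar x)\equiv(G',\bar x')$ with $|\bar x|\le2w$. The formula that defines $a\in\operatorname{cl}(\bar x)$ from $\bar x$ defines a unique vertex $f(a)$ from $\bar x'$. The map $f$ is a partial isomorphism, and its values do not change when the two tuples are extended equivalently.

*Claim. Let $|\bar x|\le w$ and $S\subseteq\operatorname{cl}(\bar x)$, and let $v\notin S$ be an entry of $\bar x$. Let $C$ and $C'$ be the components of $v$ in $G-S$ and of $f(v)$ in $G'-f(S)$. Then $f|_S$ extends to an isomorphism from $G[C\cup S]$ to $G'[C'\cup f(S)]$.*

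We use induction on $|C|$. Choose $X$ for the set $W$ of entries of $\bar x$. Append $X$ to $\bar x$ to obtain $\bar y$, and extend $\bar x'$ to an equivalent tuple $\bar y'$. Let $D=\operatorname{cl}(\bar y)$, and let $g$ be a bijection with $(G,\bar yu)\equiv(G',\bar y'g(u))$ for all $u$. Then $g$ agrees with $f$ on $D$ and maps $C$ onto $C'$.

Let $u\in C\setminus D$. Let $C_u$ be its component in $G-D$, let $N_u\subseteq D$ be the neighbourhood of $C_u$, and let $Q$ be the component of $u$ in $G-\operatorname{cl}(X)$. Since $N_u\subseteq Q\cup\operatorname{cl}(X)$, Lemma 3.2 shows that $N_u$ lies in the closure of $(W\cap Q)\cup X\cup\{u\}$. This set has at most $3w/4+w/5+1\le w$ elements. Also, $|C_u|<|C|$ because $v\in D$.

By induction, $f|_{N_u}$ extends to an isomorphism taking $C_u$ onto the component of $g(u)$ in $G'-f(N_u)$. That component avoids $f(D)$, because the corresponding property of $C_u$ is expressible from $\bar yu$. It is therefore a component of $G'-f(D)$.

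Classify the components of $C\setminus D$ and $C'\setminus f(D)$ by their isomorphism type together with their attachment to $D$, identifying $D$ with $f(D)$. The bijection $g$ shows that each type covers equally many vertices in both graphs. So each type occurs equally often, and we can combine the isomorphisms with $f$. This proves the claim.

For $S=\emptyset$ and $\bar x=(v)$, the claim and the same counting argument match the components of $G$ with those of $G'$. Hence $G\cong G'$. ∎

## 4 Frames, Hubs and Books

### 4.1 Frames

**Definition 4.1.** A *frame* for $W$ in $\Gamma$ is a vertex set $U\supseteq W$ such that $W$ is linked in $\Gamma[U]$. We write $\operatorname{tw}(U)$ for $\operatorname{tw}(\Gamma[U])$.

**Lemma 4.2.** *Let $W\subseteq U_0$ with $|W|=k$, and let $U$ be minimal among the frames for $W$ containing $U_0$. Then $\operatorname{tw}(U)<4(\operatorname{tw}(U_0)+k+1)$. In particular, minimal frames have tree width less than $8k$.*

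*Proof.* We may assume $\Gamma=\Gamma[U]$. Let $Y$ be a linked set of size $\operatorname{tw}(U)+1$; we may assume $|Y|>3k$. Choose a separation $(A,B)$ of order at most $k$ with $W\subseteq A$ and $|A\cap Y|\le k$, and with $A$ maximal. The separation $(W,U)$ shows that there is one. Let $S=A\cap B$ and $v\in B\setminus A$.

First, $S$ is linked in $\Gamma[B]-v$. Otherwise $\Gamma[B]$ has a separation $(C,D)$ with $v\in C\cap D$ whose order is at most $\min\{|S\cap C|,|S\cap D|\}$. Then $(A\cup C,D)$ has order at most $k$. By maximality, $|(A\cup C)\cap Y|>k$, and so $|D\cap Y|\le k$. Likewise $|C\cap Y|\le k$, contradicting $|Y|>3k$.

Second, $W$ is linked in $\Gamma-v$. Let $(C,D)$ be a separation of $\Gamma-v$. By the first step, we may assume $|S\cap C|\le|C\cap D\cap B|$. Then $(C\cap A,D\cup B)$ is a separation of $\Gamma$ of order at most $|C\cap D|$. Its sides contain $W\cap C$ and $W\cap D$, as required.

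By the minimality of $U$, it follows that $B\setminus A\subseteq U_0$. So we can delete $S$ and at most $\operatorname{tw}(U_0)+1$ further vertices such that no component contains more than half of $Y$. Lemma 2.1(3) gives the bound. For the last statement, take $U_0=W$. ∎

**Lemma 4.3.** *Let $U,U'$ be frames for a set of size $k$, and let $\tau\ge\max\{\operatorname{tw}(U),36k\}$. There is a sequence of frames of tree width at most $\tau$ that starts with $U$ and ends with a subset of $U'$, in which consecutive frames differ in one vertex.*

*Proof.* Delete vertices until the current frame $U$ is minimal. If it has a vertex $v\notin U'$, choose $U^+$ minimal among the frames with $U-v\subseteq U^+\subseteq(U-v)\cup U'$. Lemma 4.2 gives $\operatorname{tw}(U^+)<36k$. Add the vertices of $U^+\setminus U$ one at a time, and then delete $v$. This decreases $|U\setminus U'|$, and we repeat. ∎

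### 4.2 Hubs

**Definition 4.4.** Let $W$ be linked in $\Gamma$. A *hub* for $W$ is a triple $(A,B,Y)$ such that $(A,B)$ is tight in the tangle of $W$ and $Y\subseteq A\cap B$ is linked in $\Gamma[A]$. Its *order* is $|A\cap B|$.

**Lemma 4.5 (Hub Lemma).** *Let $W$ be linked in $\Gamma$ with $|W|=k$. Let $\tau\ge\max\{k,\operatorname{tw}(\Gamma)\}$ and $s\le k/10$. Then there is a hub $(A,B,Y)$ of order at most $s$ with $|Y|=\Omega(s^2k/\tau^2)$.*

*Proof.* Let $t=\lfloor10^{-7}s^2k/\tau^2\rfloor\ge1$, and suppose that no hub of order at most $s$ has $|Y|=t$. The rank of an edge set is the rank of its set of endvertices. A partition of an edge set is *fine* if all parts have rank at most $s/2$. Its *volume* is the sum of these ranks. Let $\operatorname{vol}(F)$ be the least volume of a fine partition of $F$.

*Claim 1. If $r(F)\le s$, then $\operatorname{vol}(F)\le r(F)+512t$.*

Let $(A,B)$ be tight of order $r(F)$ with $V(F)\subseteq A$, and let $S=A\cap B$. The uniform distribution on a subset of $S$ cannot be $t$-stable in $\Gamma[A]$, as Lemma 2.3(1) would then give a hub. So every $S'\subseteq S$ can be split, by deleting fewer than $t$ vertices of $\Gamma[A]$, into pieces of size at most $3|S'|/4$.

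Apply this to all components containing more than $s/8$ vertices of $S$, for eight rounds. We obtain $Z\subseteq A$ with $|Z|\le64t$ such that every component of $\Gamma[A]-Z$ contains at most $s/8$ vertices of $S$. Group the components into at most eight sets $A_i$ with $|A_i\cap S|\le s/4$. Every edge of $F$ lies in some $A_i\cup Z$, and $r(A_i\cup Z)\le|A_i\cap S|+64t\le s/2$. This proves the claim.

*Claim 2. If $\operatorname{vol}(F)\le5\tau$, then $\operatorname{vol}(F)\le|\partial F|+k/10$.*

Take a fine partition $F_1,\dots,F_\nu$ of minimum volume and, subject to this, with fewest parts. At most one part has rank at most $s/4$, so $\nu\le21\tau/s$. Let $(A_i,B_i)$ be small of order $r(F_i)$ with $V(F_i)\subseteq A_i$, and let $S_i$ be its separator. For $i\ne j$, the separation $(A_i\cup A_j,B_i\cap B_j)$ shows that
$$r(F_i\cup F_j)\le|S_i|+|S_j|-|S_i\cap A_j|.$$
By Claim 1 and minimality, $|S_i\cap A_j|\le512t$.

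Reassign each edge of $F$ to the first $i$ such that $A_i$ contains both its ends. This gives a fine partition $(F_i')$ with $r(F_i')\le|\partial F_i'|$. A vertex incident with both $F_i'$ and $F_j'$, where $i<j$, lies in $S_i\cap A_j$. Therefore
$$\operatorname{vol}(F)\le\sum_i|\partial F_i'|\le|\partial F|+512\nu^2t\le|\partial F|+k/10,$$
which proves the claim.

Now split $E(\Gamma)$ recursively into sets $F$ with $|\partial F|\le\tau+1$. All of them satisfy the conclusion of Claim 2: if the two parts of $F$ do, then $\operatorname{vol}(F)\le2(\tau+1+k/10)\le5\tau$. At the root we obtain $r(W)\le r(E(\Gamma))\le\operatorname{vol}(E(\Gamma))\le k/10$. But $r(W)\ge k/4$. ∎

**Lemma 4.6.** *Let $W$ be linked in $\Gamma$ with $|W|=k$, and let $W_0\subseteq W$ with $|W_0|=k/1000$. There are subgraphs $\Gamma_0,P_1,P_2$ and a set $W_0'\subseteq W_0$ with $|W_0\setminus W_0'|\le|W_0|/50$ such that:*

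- *$P_1$, $P_2$ and $W_0'$ are pairwise disjoint;*
- *$Y_i=V(P_i)\cap V(\Gamma_0)$ has size $\Omega(k)$ and is linked in $P_i$;*
- *$Y_1\cup Y_2\cup W_0'$ is linked in $\Gamma_0$.*

*Proof.* Pass to a minimal frame and take a hub $(A,B,Y_1)$ with $|Y_1|=\Omega(k)$ whose separator $S$ has size at most $|W_0|/100$. Choose $W_1$ with $W_0\subseteq W_1\subseteq W$ and $|W_1|=k/10$. This set is free. So there is $W_1'\subseteq W_1\setminus S$ with $|W_1\setminus W_1'|\le|S|$ such that $S\cup W_1'$ is free. By Lemmas 2.3(3) and 2.1(1), the set $W_1'$ avoids $A$, and $Y_1\cup W_1'$ is linked in $\Gamma[B]-(S\setminus Y_1)$. Let $P_1=\Gamma[A]$.

Repeat this in $\Gamma[B]-(S\setminus Y_1)$ for the linked set $Y_1\cup W_1'$. This time, use a hub of order at most $|Y_1|/2$, and use the free set $Y_1\cup(W_0\cap W_1')$ in place of $W_1$. This gives $P_2$ and $\Gamma_0$. At most half of $Y_1$ is dropped in the second step, and we delete the dropped vertices from $P_1$. ∎

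**Corollary 4.7.** *Let $Y^a,Y^b$ be disjoint sets of size $k$ whose union is linked in $\Gamma$. There are disjoint subgraphs $P^a,P^b$ such that $\Omega(k)$ vertices of $Y^a$ are linked in $P^a$ and equally many vertices of $Y^b$ are linked in $P^b$.*

*Proof.* Apply Lemma 4.6 with half of $W_0$ in each of $Y^a$ and $Y^b$. Shrink $Y_1$, $Y_2$, $W_0'\cap Y^a$ and $W_0'\cap Y^b$ to a common size $t=\Omega(k)$, deleting the dropped vertices from $\Gamma_0$. Take a linkage in $\Gamma_0$ from the first two sets to the last two. Up to exchanging the indices, at least $t/2$ paths join $Y_1$ to $Y^a$, and equally many join $Y_2$ to $Y^b$. Attach these paths to $P_1$ and $P_2$. ∎

### 4.3 Books

**Definition 4.8.** A *book* with *spine* $Y$ is a family of subgraphs, called *pages*, such that $Y$ is linked in every page and any two pages have exactly the vertices of $Y$ in common.

Planar graphs contain two-page books with arbitrarily large spines. A third page forces all minors of nearly linear size.

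**Lemma 4.9 (Book Lemma).** *There is a constant $c_1$ such that a graph containing a three-page book with a spine of size $k\ge c_1$ contains every graph of size at most $k/(\log k)^{c_1}$ as a minor.*

*Proof.* Let $\nu=\Theta(\log k)$ be a power of two such that $\nu/2$ rounds suffice in Fact 2.5 for every $n\le k$.

*Step 1: splitting two pages.* A two-page book contains two disjoint two-page books, each with a constant fraction of the spine. To see this, bisect the spine and apply Corollary 4.7 first to one page and then to the other. Each time, delete the dropped spine vertices from the opposite page or pages.

Apply this recursively to two of our three pages. We obtain $\nu$ disjoint two-page books with spines $Z_1,\dots,Z_\nu$ of size $z=k/\nu^{O(1)}$. Let $P$ be the third page with all other spine vertices deleted.

*Step 2: connecting the spines.* For each $i$, add to $P$ a terminal adjacent to all of $Z_i$. The terminals are $z$-element-connected. Applying Fact 2.7 exhaustively yields disjoint connected subgraphs of $P$, which we call *blobs*, with the following property: for every non-trivial bipartition of the $Z_i$, at least $z$ blobs meet both sides. Each $Z_i$ meets at most $z$ blobs.

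Define a graph $Q$ on $\{1,\dots,\nu\}$ by joining $i$ and $j$ if at least $z/\nu^3$ blobs meet both $Z_i$ and $Z_j$. Fewer than $z/(2\nu)$ blobs meet a non-adjacent pair; discard them. Consider a component of $Q-S$ other than $Q$ itself. At least $z(1-1/(2\nu))$ remaining blobs meet both this component and its complement. All of them meet $S$ and no other component. Hence $Q$ is connected, and $Q-S$ has at most $|S|$ components for $S\ne\emptyset$.

By Fact 2.8, $Q$ has a spanning tree of maximum degree at most $3$. Greedily assign $n$ private blobs to each tree edge $ij$, for an even $n=\Omega(z/\nu^4)$. Choose a $Z_i$–$Z_j$ path in each of these blobs, and call its ends *ports*. Delete from the small books all spine vertices that are not ports.

*Step 3: building an expander.* Root the tree at a leaf. At every other node $i$, let $I_i\subseteq Z_i$ be the set of ports of the parent edge. Link $I_i$ to the ports of each of the at most two child edges. Use a different page for each child and avoid all other spine vertices. Together with the paths from Step 2, this gives $n$ disjoint trees, each with one vertex in every $I_i$.

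At least $\nu/2$ non-root nodes have at most one child, and hence an unused page. In such a page we can link the two halves of any bisection of $I_i$. So we can play one round of the cut-matching game on the $n$ trees in each unused page. Contracting the trees gives a $\frac12$-expander of degree at most $\nu$ as a minor, with $n=k/(\log k)^{O(1)}$ vertices. Removing parallel edges reduces the expansion by a factor of at most $\nu$. Now apply Fact 2.6. ∎

### 4.4 Filters

Fix a set $D\subseteq V(\Gamma)$. Later, it will consist of the definable vertices. A *$D$-book* is a two-page book with spine $Y\subseteq D$ that has a page $M$ in which every spine vertex has degree one and $V(M)\cap D=Y$. We build $D$-books from two kinds of subgraphs, which we call *witnesses*.

**Definition 4.10.**

1. A *clean page* consists of a graph disjoint from $D$, called its *core*, a linked set in the core, and paths attached to this set as in Lemma 2.1(2). The other ends of the paths form its *interface*.
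2. A *filter* is a graph with a linked set, called its *interface*, that is divided into halves $Y^a,Y^b$ such that every $Y^a$–$Y^b$ path in the graph meets $D$.

The *width* of a witness is the size of its interface.

A witness keeps its kind if we shrink the interface (equally in both halves, for a filter) or attach disjoint paths to it. By Lemma 2.4, deleting at most $t/8$ vertices from a witness of width $t$ leaves a witness of the same kind and of width $\Omega(t)$, whose interface is part of the old one. For a clean page, apply that lemma in the core to the starting vertices of the undamaged paths.

**Lemma 4.11.** *If $Y$ is linked in $P$, then $P$ contains a witness of width $\Omega(|Y|)$ with interface in $Y$.*

*Proof.* Let $t=|Y|$. If the uniform distribution on $Y$ is $\lfloor t/8\rfloor$-stable in $P-D$, Lemma 2.3(1) gives a clean page. Otherwise there is $Z$ with $|Z|<t/8$ such that no component of $P-D-Z$ contains more than $3t/4$ vertices of $Y$. Divide $Y$ into two sets of size at least $t/4$ such that no component meets both. Lemma 2.4 gives a filter in $P-Z$. ∎

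**Definition 4.12.** Let $U$ be a frame for $W$, where $|W|=k$. We say that $U$ *offers* a clean page (or a filter) of width $t$ if $\Gamma[U]$ has a small separation $(A,B)$ of order at most $k/10$ with the following property. For every $W'\subseteq W$ with $|W'|\ge k/2$, the graph $\Gamma[A]$ contains such a witness, and $\Gamma[U]$ contains a linkage from its interface into $W'$ that meets the witness only in its first vertices.

A hub $(A,B,Y)$ of order at most $k/10$ offers a witness of width $\Omega(|Y|)$. Indeed, Lemma 4.11 gives a witness in $\Gamma[A]$. Its interface lies in the free set $S=A\cap B$, and $W'\setminus A$ contains a free set of size $|S|$. A linkage between these two free sets meets $A$ only in its first vertices.

**Lemma 4.13.** *Let $U,U'$ be frames for $W$ that differ in at most one vertex. If $U$ offers a filter and $U'$ offers a clean page, both of width $t$, then $\Gamma[U\cup U']$ contains a $D$-book with a spine of size $\Omega(t)$.*

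*Proof.* The two witnesses may overlap. We find a much smaller third witness disjoint from both, and combine it with the one of the opposite kind.

Let $k=|W|$ and assume $\Gamma=\Gamma[U\cup U']$. The union of the two given small sides has rank at most $k/5+1$. So it is contained in $A$ for a tight separation $(A,B)$ whose separator $S$ has at most that size. Choose the witnesses for $W'=W\setminus A$, and extend them along their linkages until these first reach $S$. Both witnesses now lie in $\Gamma[A]$ and have their interfaces in $S$. Shrink them to a common width $t'=\Omega(t)$ with $t'\le k/10^5$, and let $W_0$ be the union of the interfaces.

Extend $S$ to a free set by adding $999|W_0|$ vertices. By Lemma 2.3(3), these lie outside $A$, and together with $W_0$ they are linked in $\Gamma[B]-(S\setminus W_0)$. Apply Lemma 4.6 in this graph to obtain $\Gamma_0,P_1,P_2$ and $W_0'$. Delete the at most $t'/25$ vertices of $W_0\setminus W_0'$ from both witnesses. What remains are witnesses of width $\Omega(t)$ that avoid $P_1$ and $P_2$ and meet $\Gamma_0$ only in $W_0'$.

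By Lemma 4.11, $P_1$ contains a witness of width $\Omega(t)$ with interface in $Y_1$. Keep it, together with the old witness of the other kind. We now have three disjoint graphs: a clean page with interface $Y^c$, a filter with halves $Y^a,Y^b$, and $P_2$. Shrink $Y^a,Y^b,Y^c,Y_2$ to a common size $q=\Omega(t)$. Delete all other vertices of $Y_1\cup Y_2\cup W_0'$ from $\Gamma_0$. The union of the four sets is still linked in $\Gamma_0$.

Link $Y^c\cup Y_2$ to $Y^a\cup Y^b$ in $\Gamma_0$. Up to exchanging $a$ and $b$, at least $q/2$ paths join $Y^c$ to $Y^a$, and equally many join $Y^b$ to $Y_2$. Link their ends inside the filter. Together with the paths of the clean page, this gives $\Omega(t)$ disjoint paths from the core to $P_2$, each of which meets $D$.

Cut each path at its first vertex in $D$. The core with the initial segments is one page of a $D$-book, and $P_2$ with the final segments is the other. ∎

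## 5 Upper Bound on the WL Dimension

Let $G$ have multiplicity at most $p$, where $p\ge2$. Let $w$ exceed a sufficiently large fixed power of $p$, and define classes and closures with $K=pw+4$. We study what happens when Lemma 3.3 does not apply.

**Assumption 5.1.** *There is a set $W$ such that, for every $X$ with $|X|\le w/5$, some component of $G-\operatorname{cl}(X)$ contains more than $3|W|/4$ vertices of $W$.*

Our goal is the following lemma.

**Lemma 5.2.** *Under Assumption 5.1, $G$ contains a three-page book with a spine of size at least $w/(p^{O(1)}\log w)$.*

The vertices of the *quotient* $T_X$ are the $X$-classes. Two distinct classes are adjacent if $G$ has an edge between them. We identify singleton classes with the vertices of $\operatorname{cl}(X)$.

Every class has at most $p$ vertices, and each of its vertices has a neighbour in every adjacent class. Thus a path of $T_X$ between vertices of $\operatorname{cl}(X)$ lifts to a path of $G$ with the same ends, and disjoint paths have disjoint lifts.

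### 5.1 Two Pages in the Quotient

**Lemma 5.3.** *There is a set $X$ such that, for $D=\operatorname{cl}(X)$, some induced subgraph of $T_X$ of tree width less than $w$ contains a $D$-book with a spine of size at least $w/p^{O(1)}$.*

*Proof.* Let
$$\theta=\lfloor w/(10p)\rfloor,\qquad k_1=\lfloor\theta/p\rfloor,\qquad k=\lfloor k_1/p\rfloor.$$
Let $\mu$ be the uniform distribution on $W$, and give each class the total weight of its vertices.

If $|X|\le w/10$, then $\mu$ is $\theta$-stable in $T_X-\operatorname{cl}(X)$. To see this, add the vertices of the deleted classes to $X$ and use Assumption 5.1. It is also $\theta$-stable in $T_X$ and in $G$.

If $Y\subseteq\operatorname{cl}(X)$ is free in $G$, then its rank in $T_X$ is at least $|Y|/p$. This holds because a separation of $T_X$ lifts to one of $G$ with the same weights and at most $p$ times the order.

*The choice of $X$.* Let $X_1$ be a free set of size $\theta$ in $G$. Let $W_1\subseteq X_1$ be a set of size $k_1$ that is free in $T_{X_1}$. Take a minimal frame for $W_1$ in $T_{X_1}$, and let $G_1$ be the subgraph of $G$ induced by its classes. Then $W_1$ is linked in $G_1$, and $\operatorname{tw}(G_1)<8pk_1\le w/2$.

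By the Hub Lemma, $G_1$ has a hub $(A,B,Y)$ for $W_1$ with $|Y|\ge w/p^{O(1)}$ whose separator $S$ has size at most $k/10$. Moving components to $A$, we may assume that $B\setminus A$ is the component of $G_1-S$ containing most of $W_1$.

Let $X=X_1\cup S$, $T=T_X$ and $D=\operatorname{cl}(X)$. Then $|X|\le w/10$. The sets $V(G_1)$ and $B\setminus A$ are definable in $G_X$, so $A$ and $B$ are unions of $X$-classes. Let $\bar A,\bar B$ be the corresponding sets of classes, and let $U_0=\bar A\cup\bar B$. Refining the classes of the frame in $T_{X_1}$ shows that $U_0$ is a frame for $W_1$ in $T$ of tree width at most $w/2$.

*Two sets of terminals.* Let $W_2$ be a free set of size $\theta$ in $T-D$. It is also free in $T$, since small separations of $T$ restrict to small separations of $T-D$. The set $W_1$ has rank at least $k$ in $T$. So there are $W^a\subseteq W_1$ and $W^b\subseteq W_2$, each of size $k$, whose union is free in $T$. Then $U_0$ is a frame for $W^a$, and $V(T)\setminus D$ is a frame for $W^b$.

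*Claim. As a frame for $W^a$, the set $U_0$ offers a filter of width $w/p^{O(1)}$.*

The separation $(\bar A,\bar B)$ has order at most $k/10$. It is small in the tangle of $W^a$ because $|W_1\cap A|\le|S|$. By Lemma 2.1(3) in $G[A]$, the uniform distribution on $Y$ is $\lfloor|Y|/(4p)\rfloor$-stable in $T[\bar A]$. Hence some $Y_1\subseteq Y$ of that size is linked in $T[\bar A]$.

Let $W'\subseteq W^a$ with $|W'|\ge k/2$. In $G_1$, there is a linkage from $S$ into $W'\setminus A$. Its paths starting in $Y_1$ show that every $Y_1$–$(W'\setminus A)$ separator in $T[(\bar B\setminus S)\cup Y_1]$ has size at least $|Y_1|/p$. Menger's theorem gives that many disjoint paths, each meeting $\bar A$ only in its first vertex. These first vertices lie in $D$. So any two disjoint equal-sized sets of them are the halves of a filter $T[\bar A]$. This proves the claim.

*The deformation.* Let $U^*$ be a minimal frame for $W^a\cup W^b$ in $T$. Lemma 4.3 gives a sequence of frames for $W^a$ from $U_0$ to a subset of $U^*$, which we prolong to $U^*$. It also gives a sequence of frames for $W^b$ from $U^*$ to a set disjoint from $D$. All these frames have tree width at most $w/2$, and consecutive ones differ in one vertex.

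By the Hub Lemma, each of these frames offers a witness of width $w/p^{O(1)}$. At $U^*$, we use a single hub of order at most $k/10$ for $W^a\cup W^b$. By the argument after Definition 4.12, it offers the same kind of witness for $W^a$ and for $W^b$.

The first frame $U_0$ offers a filter. The last frame avoids $D$, so it offers a clean page. Thus one of the two sequences contains equal or consecutive frames offering a filter and a clean page. Lemma 4.13 completes the proof. ∎

### 5.2 Doubling a Page

*Proof of Lemma 5.2.* Take $X$ and the $D$-book from Lemma 5.3. Let $Y$ be the spine, and let $M$ and $P$ be the pages, where $V(M)\cap D=Y$ and the spine vertices have degree one in $M$. We may assume that $n=|Y|$ is even. Lifting paths shows that $Y$ is linked in the subgraph of $G$ induced by the classes of $P$. This is our first page. We obtain the other two from $M$.

Let $G_0$ be the subgraph of $G$ induced by the classes of $M$, coloured by these classes. Its tree width is less than $pw$. It is definable in $G_X$, so vertices of one class satisfy the same $\mathsf C^K$-formulae in $G_0$. By Fact 3.1, $\operatorname{Aut}(G_0)$ is transitive on every class.

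Play the cut-matching game on $Y$, answering each bisection with a linkage in $M$. Let $\rho=O(\log n)$ be the number of rounds. Give each edge of $M$ a weight equal to the number of linkages using it. The edges at any vertex have total weight at most $2\rho$. The edges leaving a set $A\subseteq V(M)$ have total weight at least $\frac12\min\{|Y\cap A|,|Y\setminus A|\}$.

Choose a representative $r_a$ in every class $a\in V(M)$. Call an edge $ab$ of $M$ *realised* if $r_ar_b\in E(G)$. Choose the representatives so that the realised edges have maximum total weight, and let $M'$ be the spanning subgraph they form. The next claim is a variant of the familiar switching argument for maximum cuts.

*Claim 1. Some $Y'\subseteq Y$ of size $\Omega(n/(p\rho))$ is linked in $M'$.*

Let $A\subseteq V(M)$. Apply one uniformly random automorphism of $G_0$ to the representatives of all classes in $A$. Edges inside $A$ or outside $A$ keep their status. By transitivity, each edge leaving $A$ is now realised with probability at least $1/p$. By maximality, $M'$ therefore contains at least a $1/p$ fraction of the weight of every cut.

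Suppose no component of $M'-Z$ contains more than $3n/4$ vertices of $Y$. Then some union $A$ of components and vertices of $Z$ satisfies $n/4\le|Y\cap A|\le3n/4$. All edges of $M'$ leaving $A$ are incident with $Z$, so $2\rho|Z|\ge n/(8p)$. Thus the uniform distribution on $Y$ is $\lfloor n/(16p\rho)\rfloor$-stable in $M'$. The claim follows from Lemma 2.3(1).

The vertices of $Y\setminus Y'$ have degree at most one in $M'$, and we delete them. The representatives form a copy of the remaining graph in $G$. This is our second page. Our third page is the subgraph induced by $Y'$ and all vertices of $G_0$ that are not representatives.

*Claim 2. Every path of $M'$ between two vertices of $Y'$ lifts to the third page.*

Let the path be $y,a_1,\dots,a_q,y'$; we may assume $q\ge1$. Each class $a_i$ has at least two vertices. Let $L_i\subseteq a_i$ be the set of vertices that cannot be reached from $y$ by a lift of $y,a_1,\dots,a_i$ avoiding $r_{a_1},\dots,r_{a_i}$. We show by induction that $L_i\ne a_i$ and that $L_i$ is a *block*: its images under $\operatorname{Aut}(G_0)$ are pairwise equal or disjoint.

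This holds for $L_1=\{r_{a_1}\}$. For the inductive step, observe that
$$L_{i+1}=\{r_{a_{i+1}}\}\cup L',\qquad\text{where}\quad L'=\{v\in a_{i+1}\mid N(v)\cap a_i\subseteq L_i\}.$$
If $L'=\emptyset$, we are done. Otherwise, by transitivity, every vertex of $a_{i+1}$ has all its neighbours in $a_i$ inside a single image of $L_i$. So $L'$ is a block. It contains $r_{a_{i+1}}$, because this vertex is adjacent to $r_{a_i}\in L_i$. It is not all of $a_{i+1}$, because the vertices of $a_i\setminus L_i$ have neighbours in $a_{i+1}$. Hence $L_{i+1}=L'$ is as required.

Finally, $y'$ is adjacent to every vertex of $a_q$, including one outside $L_q$. This proves the claim.

Disjoint paths have disjoint lifts, so $Y'$ is linked in the third page. Any two of the three pages meet exactly in $Y'$, and $|Y'|\ge w/(p^{O(1)}\log w)$. ∎

*Proof of Theorem 1.1.* Let $w=\lceil m(p\log m)^{c'}\rceil$ for a sufficiently large constant $c'$. Suppose Assumption 5.1 holds. By Lemmas 5.2 and 4.9, $G$ contains every graph of size at most $w/(p\log w)^{O(1)}$ as a minor, where the exponent does not depend on $c'$. Since $\log w=O(c'p\log m)$, this includes all graphs of size $m$, a contradiction.

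Hence Lemma 3.3 applies, and the WL dimension of $G$ is less than $K+2w=(p+2)w+4$. ∎

*Proof of Corollary 1.2.* The upper bound is Theorem 1.1. For the lower bound, $\mathcal C$ contains every graph of size less than $m$. Among these are the underlying graphs of Cai-Fürer-Immerman graphs of multiplicity at most $4$ and WL dimension $\Omega(m)$ [1]. For the $K_h$-minor-free graphs we have $m=h+\binom h2$, and for the $K_{s,t}$-minor-free graphs $m=s+t+st$. ∎

## 6 Concluding Remarks

For graphs of bounded multiplicity, the size of a smallest excluded minor determines the WL dimension of a minor-closed class up to a polylogarithmic factor. In particular, the bound for $K_h$-minor-free graphs cannot be linear in $h$, unlike the bounds in terms of tree width and genus.

The main open problem is to remove the dependence on $p$. We used the multiplicity in three places: to compare separations of a graph and of its quotient, to bound the tree width of $G_0$, and to realise a $1/p$ fraction of every cut. With large classes, many paths may have to share a class, and a single representative per class no longer suffices.

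We have not optimised the exponent $c$. The logarithmic factors come only from the two uses of the cut-matching game and from Fact 2.6. It would be interesting to know whether the WL dimension is $O(m)$.
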